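# On the Recovery of the Division Kernel from the Stable Size Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a growth-fragmentation model and ask how well its division kernel can be found from $n$ sizes drawn from the stable size distribution. When the division rate is an unknown power law $bx^\gamma$, uniqueness is known, but the question of stability has remained open. For kernels in $H^s$ we prove that the optimal errors are $(\log n)^{-s}$ for the kernel, $(\log n)^{-2s-1}$ for $\gamma$, and $(\log n)^{-2s-1}\log\log n$ for $b$. If division is binary, the last two become $n^{-1/2}$ and the first is unchanged. We also give an explicit estimator of the kernel for known rates that are merely measurable. The proofs read the eigenvalue equation as a moment problem for the kernel.

**Key-words** Growth-fragmentation equation. Inverse problem. Division kernel. Minimax rates.

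**AMS Class. Numbers** 35R30, 44A60, 62G05, 92D25

## 1 Introduction

It is hard to watch how a dividing cell, or a breaking polymer, shares its mass among its offspring. The sizes present in a large population are easier to measure, and their distribution settles to a steady shape. Perthame and Zubelli [1] had the idea of taking this shape as data. They read its eigenvalue equation as an equation for the unknown coefficient, regularize it, and balance stability against consistency. Their unknown is the division rate, the kernel being given. See [2, 3] for later developments and [4] for a survey. Here we apply their idea to the kernel.

The density $u(t,x)$ of individuals of size $x>0$ obeys
$$\partial_tu+\partial_x(gu)+Bu=k\star(Bu),\qquad (k\star f)(x)=\int_0^1f\Big(\frac x\theta\Big)k(\theta)\frac{d\theta}\theta. \tag{1}$$
Here $g$ is the growth rate, $B$ is the division rate, and $k(\theta)d\theta$ is the mean number of offspring of relative size $\theta$. Division conserves mass, so $\int_0^1\theta k=1$. We call $k$ *binary* if $k(\theta)=k(1-\theta)$, which implies $\int_0^1k=2$. The stable size distribution solves
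$$(gN)'+(\lambda+B)N=k\star(BN),\qquad (gN)(0)=0,\quad N\ge0,\quad \int_0^\infty N=1. \tag{2}$$
We always mean solutions with finite moments of every positive order. See [5, 6] for the direct theory. We treat two cases.

* **Case I.** $g=1$, $k$ is binary, and $B$ is known and measurable, with $0<B_m\le B\le B_M$. These are the assumptions of [1] on $g$ and $B$.
* **Case II.** $g=x$, hence $\lambda=1$, and $B=bx^\gamma$, with $b,\gamma,k$ all unknown. Then $N$ is also the self-similar profile of pure fragmentation at rate $(b/\gamma)x^\gamma$.

In Case II, Doumic, Escobedo and Tournus [7] proved that $N$ determines $(b,\gamma,k)$. They obtain $b$ and $\gamma$ from the behaviour at infinity of the Mellin transform of $N$, and $k$ by Mellin inversion. Both operations need exact data, and to our knowledge no stability estimate has been found since.

In Case I with constant $B$, Hoang, Pham Ngoc, Rivoirard and Tran [8] built a Fourier estimator of $k$ and studied its consistency. In that case $N$ is the law of an exponential functional of a Lévy process. Belomestny and Panov [9] recover the process from such a law, with minimax rates, and a logarithmic rate for $k$ alone is in line with their work. These arguments rest on a recurrence with known step for the Mellin transform. For variable $B$ in Case I there is no such recurrence, and in Case II the step is the unknown $\gamma$.

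**Inverse Problem 1.1.** *Given independent sizes $X_1,\dots,X_n$ with density $N$, what is the best possible accuracy for $k$ and, in Case II, for $b$ and $\gamma$?*

For kernels in $H^s$, the answer in Case II is as follows.

| | $k$ | $\gamma$ | $b$ |
|---|---|---|---|
| general kernels | $(\log n)^{-s}$ | $(\log n)^{-2s-1}$ | $(\log n)^{-2s-1}\log\log n$ |
| binary kernels | $(\log n)^{-s}$ | $n^{-1/2}$ | $n^{-1/2}$ |

Section 2 explains the method on the classical moment problem, and Section 3 concerns the direct problem. Section 4 contains the regularization and the stability estimates. The table is proved in Section 5, as Theorem 5.1. Three technical proofs are given in the Appendix.

## 2 Preliminaries: The Moment Problem near an Endpoint

Let $\|\cdot\|$ be the norm of $L^2(0,1)$, and $\Pi_J$ the orthogonal projection onto polynomials of degree at most $J$, with $J\ge1$. Such polynomials satisfy the classical inequalities (see [10])
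$$\|P\|_\infty\le CJ\|P\|,\qquad \|P'\|\le CJ^2\|P\|. \tag{3}$$
Finding $f$ from its moments is ill-posed. The usual remedy [11] is to look only for $\Pi_Jf$. Its stability and consistency are expressed by

**Lemma 2.1.** *For every integer $s\ge1$,*
$$\|\Pi_Jf\|\le16^J\max_{0\le j\le J}\Big|\int_0^1\theta^jf\Big|,\qquad \|f-\Pi_Jf\|\le C_sJ^{-s}\|f\|_{H^s}.$$

**Proof.** The second bound is in [10]. The orthonormal Legendre polynomial of degree $m$ has coefficients $\pm\sqrt{2m+1}\binom mj\binom{m+j}j$, whose moduli sum to at most $\sqrt{2m+1}\,8^m$. So the moduli of the coefficients of any $P$ of degree at most $J$ sum to at most $(J+1)8^J\|P\|\le16^J\|P\|$. Duality gives the first bound. ∎

If the moments are known within $\varepsilon$, taking for $J$ a small multiple of $\log(1/\varepsilon)$ gives an error of order $J^{-s}$. This reflects a resolution $J^{-1}$ inside the interval. At an endpoint, polynomials are well known to resolve the scale $J^{-2}$. We shall find $b$ and $\gamma$ among Taylor coefficients at $\theta=1$, so we need the following form of this fact, proved in Appendix A.1.

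**Lemma 2.2 (Endpoint estimate).** *Let $\sigma>0$ and $J\ge J_0(\sigma)$. Suppose that $f,\omega\in L^1(0,1)$ satisfy*
$$\Big|f(\theta)-\sum_{0\le i\le\sigma}a_i(1-\theta)^i\Big|\le A(1-\theta)^\sigma\quad(0<\theta<1),$$
$$\int_{1-h}^1|\omega|\le\beta h\quad(J^{-2}\le h\le1),\qquad \Big|\int_0^1\theta^j(f-\omega)\Big|\le\delta\quad(0\le j\le J).$$
*Then $|a_i|\le C_\sigma J^{2i}\big(AJ^{-2\sigma}+\beta+J16^J\delta\big)$.*

## 3 Properties of the Model and Stability of the Direct Problem

Fix an integer $s\ge1$, a radius $L$, and numbers $0<b_-<b_+$ and $0<\gamma_-<\gamma_+$. Put
$$\mathcal K=\Big\{k\ge0:\ \int_0^1\theta k=1,\ \|k\|_{H^s(0,1)}\le L\Big\},\qquad \mathcal P=[b_-,b_+]\times[\gamma_-,\gamma_+]\times\mathcal K.$$
The subscript "bin" restricts these sets to binary kernels. The positive constants $c,C$ depend only on the fixed quantities, which include $B_m,B_M$ in Case I. We write $\|\cdot\|_1$ for the $L^1$ norm, and
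$$M(z)=\int_0^\infty x^zN\,dx,\qquad K(z)=\int_0^1\theta^zk\,d\theta.$$

We begin with constant coefficients. For a probability density $\kappa$ on $(0,1)$ with mean $\bar\kappa$, let $\mathcal A_\kappa U=U'+U-\kappa\star U$. The next lemma has the role of the spectral gap lemma of [1]. Its proof uses the antiderivative, as in Perthame and Ryzhik [12].

**Lemma 3.1.** *If $V\in W^{1,1}(0,\infty)$, $V(0)=0$, $yV\in L^1$ and $\int V=0$, then*
$$\|V\|_1\le\frac2{1-\bar\kappa}\int_0^\infty y\,|\mathcal A_\kappa V|\,dy.$$
*Exactly one probability density with finite mean solves $\mathcal A_\kappa U=0$, $U(0)=0$. All its moments are finite.*

**Proof.** The function $A(y)=\int_y^\infty V$ is integrable, vanishes at $0$, and satisfies
$$A'+A=Z:=\int_0^1A(y/t)\kappa(t)\,dt+\int_y^\infty\mathcal A_\kappa V.$$
Hence $\|A\|_1\le\|Z\|_1\le\bar\kappa\|A\|_1+\int y|\mathcal A_\kappa V|$. Since $V=A-Z$, the inequality follows, and so does uniqueness.

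For existence, take independent standard exponential variables $E_j$ and variables $T_j$ of density $\kappa$. The series $E_0+T_1E_1+T_1T_2E_2+\cdots$ converges in every $L^q$, $q<\infty$. Its density satisfies $U(y)=\int_0^ye^{\xi-y}(\kappa\star U)(\xi)\,d\xi$. ∎

Now let $p=(b,\gamma,k)\in\mathcal P$ and $B=bx^\gamma$. Define
$$\rho(\theta)=\theta^{-2}\int_0^\theta tk(t)\,dt,\qquad \Phi(z)=\int_0^1\theta^z\rho\,d\theta=\frac{1-K(z)}{z-1}.$$
Then $0\le\rho\le C$, $\rho(1)=1$, and $\rho$ is bounded in $H^{s+1}(1/2,1)$. These facts and an integration by parts in $K$ give
$$|K(z)|+|\Phi(z)|\le\frac C{1+|z|}\quad(\operatorname{Re}z\ge-\tfrac12),\qquad \Phi(z)\ge\frac c{1+z}\quad(z\ge0). \tag{4}$$

Equation (2) reads $\mathcal L_pN=0$, where $\mathcal L_pf=xf'+2f+Bf-k\star(Bf)$. Set $y=bx^\gamma/\gamma$ and $U(y)=x^2f(x)$, and let $\kappa$ be the image of the density $\theta k$ under $\theta\mapsto\theta^\gamma$. Direct computation gives
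$$U\,dy=xBf\,dx,\qquad \mathcal A_\kappa U\,dy=x\mathcal L_pf\,dx,\qquad x\mathcal L_pf=\big(x^2[f-\rho\star(Bf)]\big)'. \tag{5}$$
Moreover $1-\bar\kappa=\gamma\Phi(1+\gamma)\ge c$.

**Theorem 3.2.** *For $p\in\mathcal P$, problem (2) has exactly one solution $N=N_p$. Its transform $M$ is holomorphic for $\operatorname{Re}z>-1$, where*
$$M(z)=b\,\Phi(z)M(z+\gamma). \tag{6}$$
*Furthermore $M(-\frac12)\le C$, $\int e^{cx^\gamma}N\le2$, and*
$$C^{-1-z}(1+z)^{z/\gamma}\le M(z)\le C^{1+z}(1+z)^{z/\gamma}\qquad(z\ge0). \tag{7}$$

**Proof.** By (5) and Lemma 3.1, $N$ must be a multiple of $f=x^{-2}U(bx^\gamma/\gamma)$. The moments of $f$ of order $z\ge1+\gamma$ are finite. Integrating the last identity of (5) from infinity gives $f=\rho\star(Bf)$. By Tonelli's theorem the moments of $f$ satisfy (6) for real $z>-1$, so they are all finite and $f$ can be normalized. Also $xf(x)\le C\int_x^\infty(x/\xi)(Bf)(\xi)\,d\xi\to0$ as $x\to0$.

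From (4), (6) and $M(0)=1$ we get $c^jj!\le M(j\gamma)\le C^jj!$ for integers $j\ge0$. This gives the exponential moment. It also gives (7) for $z\ge\gamma$, since $M(z)^{1/z}$ is nondecreasing. The remaining bounds follow from finitely many uses of (6). ∎

We also need a uniform bound on $\psi=M'/M$. It comes from a product formula of a known type [7, 13] and is proved in Appendix A.2.

**Lemma 3.3.** *$M$ has no zero with $\operatorname{Re}z>1$. Uniformly for $p\in\mathcal P$ and $\operatorname{Re}z\ge1+\gamma_-$,*
$$\psi(z)=\gamma^{-1}\log(z/b)+O(1/\operatorname{Re}z). \tag{8}$$
*If $p_\nu\to p$ in $\mathcal P$, the kernels converging uniformly, then $M_\nu\to M$ locally uniformly in $\operatorname{Re}z>-1$.*

## 4 The Inverse Problem: Regularization and Stability

Consider first Case I, and put $H(j)=\int x^jBN$. Integrating (2) gives $\lambda=H(0)\in[B_m,B_M]$. Testing (2) against $x^j$ gives
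$$K(j)=1+\frac{H(0)M(j)}{H(j)}-\frac{jM(j-1)}{H(j)},\qquad j\ge1. \tag{9}$$
This is a moment problem for $k$. Its denominators are positive, so we need no information on complex zeros of a transform.

Replace each $M(j)$ and $H(j)$ in (9) by its empirical mean, and project the result onto $[0,1]$. Call this $\hat K(j)$, and set $\hat K(0)=2$. The regularized solution $\hat k$ is the polynomial of degree at most $J$ with moments $\hat K(0),\dots,\hat K(J)$.

**Theorem 4.1 (Known rate).** *There is $c_0>0$, depending only on $B_M/B_m$, such that for $J=\lceil c_0\log n\rceil$, $n\ge2$ and $k\in\mathcal K_{\rm bin}$,*
$$\mathbb E\|\hat k-k\|\le C(\log n)^{-s}.$$

**Proof.** Since $0\le K(j)\le1$ for $j\ge1$, formula (9) gives $B_mM(j)\le jM(j-1)\le2B_MM(j)$. Thus both quotients in (9) are bounded, and $M(2j)\le C^jM(j)^2$. Each of the four empirical means used in $\hat K(j)$ therefore has expected relative error at most $C^jn^{-1/2}$.

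If $e_j$ is the largest of these relative errors, then $|\hat K(j)-K(j)|\le Ce_j$. For $e_j>1/2$ this is ensured by the projection. All constants so far depend only on $B_M/B_m$. By Lemma 2.1,
$$\mathbb E\|\hat k-k\|\le C_sLJ^{-s}+C^Jn^{-1/2},$$
and we take $c_0$ small. ∎

We turn to Case II. For laws with distribution functions $F,\tilde F$ we use the weak distance
$$d=\int_0^\infty|F-\tilde F|(x)\exp\big(x^{\gamma_-/2}\big)\frac{dx}x.$$
By Theorem 3.2, the distribution function of $N_p$ satisfies $F\le Cx^{1/2}$ and $1-F\le2e^{-cx^\gamma}$. The empirical law $\mu_n$ has $\mathbb E|F_n-F|\le\sqrt{F(1-F)/n}$. Hence
$$\mathbb E\,d(\mu_n,N_p)\le Cn^{-1/2}. \tag{10}$$
Below, a tilde marks the objects attached to a second triple $\tilde p$.

**Theorem 4.2 (Logarithmic stability).** *Let $p,\tilde p\in\mathcal P$ and $d(N,\tilde N)\le\varepsilon$, with $\varepsilon>0$ small enough. Put $\Lambda=\log(1/\varepsilon)$. Then*
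$$|\gamma-\tilde\gamma|\le C\Lambda^{-2s-1},\qquad |b-\tilde b|\le C\Lambda^{-2s-1}\log\Lambda,\qquad \|\theta(k-\tilde k)\|\le C\Lambda^{-s}.$$

**Proof.** We may assume $\eta:=\tilde\gamma-\gamma\ge0$.

*Moments of the data.* For $z\ge0$,
$$M(z)-\tilde M(z)=z\int_0^\infty x^z(\tilde F-F)\frac{dx}x. \tag{11}$$
Use $|F-\tilde F|\le(1-F)+(1-\tilde F)$, the Cauchy–Schwarz inequality and (7). This gives
$$|M(z)-\tilde M(z)|^2\le\tfrac12z\varepsilon\big(M(2z)+\tilde M(2z)\big)\le C^{1+z}\varepsilon\big(M(z)+\tilde M(z)\big)^2.$$
Take $J=\lfloor c_0\Lambda\rfloor$, with $c_0$ so small that $16^J\le\varepsilon^{-1/12}$ and
$$\tilde M(z)/M(z)=1+O(\varepsilon^{1/3})\qquad(0\le z\le J+2+2\gamma_+). \tag{12}$$
Then $16^J\varepsilon^{1/3}$ is negligible compared with every power of $J^{-1}$.

*The exponent.* By (6),
$$\frac{\Phi(z)}{\Phi(z+\tilde\gamma)}=\frac{M(z)M(z+\gamma+\tilde\gamma)}{M(z+\gamma)M(z+\tilde\gamma)}.$$
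The right side is symmetric in $\gamma$ and $\tilde\gamma$. With $\tilde M$ in place of $M$, it therefore equals $\tilde\Phi(z)/\tilde\Phi(z+\gamma)$. So (12) yields
$$\Phi(j)\tilde\Phi(j+\gamma)-\Phi(j+\tilde\gamma)\tilde\Phi(j)=O(\varepsilon^{1/3})\qquad(0\le j\le J).$$
The left side is the $j$-th moment of the bounded function
$$w(\theta)=\int_\theta^1\rho(\theta/t)\,\tilde\rho(t)\big[t^\gamma-(\theta/t)^{\tilde\gamma}\big]\frac{dt}t.$$
To expand it near $\theta=1$, write
$$w(e^{-v})=v\int_0^1\rho(e^{-v(1-\xi)})\,\tilde\rho(e^{-v\xi})\big[e^{-\gamma v\xi}-e^{-\tilde\gamma v(1-\xi)}\big]d\xi.$$
Since $H^{s+1}\subset C^{s,1/2}$, the functions $\rho(e^{-v})$ and $\tilde\rho(e^{-v})$ have Taylor expansions starting with $1$, with remainder $O(v^{s+1/2})$. The bracket is $v$ times a smooth function. Thus $w$ has an expansion in powers of $1-\theta$, with bounded coefficients and remainder $O((1-\theta)^{s+5/2})$. Its first term is $\frac\eta2(1-\theta)^2$. Lemma 2.2, with $\sigma=s+\frac52$, $i=2$ and $\omega=0$, gives
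$$\eta\le CJ^{-2s-1}.$$

*The prefactor.* For $\operatorname{Re}z>1$ let
$$\Omega(z)=\frac{M(z)}{M(z+\tilde\gamma)}-b\Phi(z)=b\Phi(z)\Big[\exp\Big(-\int_\gamma^{\tilde\gamma}\psi(z+t)\,dt\Big)-1\Big].$$
By (8), $\operatorname{Re}\psi\ge-C$ in this integral. Using (4) and (8), we get
$$|\Omega(z)|\le C\eta\,\frac{\log(1+|z|)}{|z|}.$$
The Paley–Wiener and Plancherel theorems provide $\omega$ such that $\Omega(z)=\int_0^1\theta^{z-2}\omega\,d\theta$ and, for $a>1$,
$$\int_0^1\theta^{2a-3}|\omega|^2d\theta=\frac1{2\pi}\int_{\mathbb R}|\Omega(a+it)|^2dt\le C\eta^2\,\frac{\log^2(1+a)}a.$$
The choice $a=\frac32$ gives $\|\omega\|\le C\eta$. For $h\le\frac12$, the choice $a=\frac32+\frac1h$ and the Cauchy–Schwarz inequality give $\int_{1-h}^1|\omega|\le C\eta h\log(1/h)$.

Now put $f=\theta^2(\tilde b\tilde\rho-b\rho)$. Then
$$f(1)=\tilde b-b,\qquad f'=\theta(\tilde b\tilde k-bk),\qquad \|f\|_{H^{s+1}}\le C.$$
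By (6) and (12), $\int_0^1\theta^j(f-\omega)=O(\varepsilon^{1/3})$ for $0\le j\le J$. Lemma 2.2, with $\sigma=s+\frac12$, $i=0$ and $\beta=C\eta\log J$, gives
$$|\tilde b-b|\le CJ^{-2s-1}\log J.$$

*The kernel.* By Lemma 2.1,
$$\|f\|\le\|f-\Pi_Jf\|+\|\Pi_J(f-\omega)\|+\|\omega\|\le CJ^{-s-1}.$$
Interpolation with the $H^{s+1}$ bound gives $\|f'\|\le CJ^{-s}$. Together with the bound on $\tilde b-b$, this proves the last estimate. ∎

A wrong value of $b$ or $\gamma$ makes the reconstructed kernel singular at $\theta=1$. A binary kernel would need the same singularity at $\theta=0$. We show that this is impossible, and we turn the obstruction into an inequality by compactness, as is done for the direct problem in [1].

**Theorem 4.3 (Lipschitz stability).** *For $p,\tilde p\in\mathcal P_{\rm bin}$,*
$$|b-\tilde b|+|\gamma-\tilde\gamma|\le C\,d(N,\tilde N).$$

**Proof.** *Compactness.* Otherwise there are pairs $p_\nu,\tilde p_\nu$ with
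$$\Delta_\nu=|b_\nu-\tilde b_\nu|+|\gamma_\nu-\tilde\gamma_\nu|>0,\qquad d_\nu=d(N_\nu,\tilde N_\nu)=o(\Delta_\nu).$$
Theorem 4.2 gives $\Delta_\nu\to0$. Along a subsequence, $p_\nu\to p\in\mathcal P_{\rm bin}$ with uniform convergence of the kernels, and
$$(\tilde b_\nu-b_\nu,\ \tilde\gamma_\nu-\gamma_\nu)/\Delta_\nu\to(\beta,\tau)\ne(0,0).$$
By (11), $M_\nu-\tilde M_\nu=O(d_\nu)$ on bounded subsets of $[0,\infty)$. By (6),
$$K(j)=1-\frac{(j-1)M(j)}{bM(j+\gamma)}.$$
Lemma 3.3 then shows that, for each integer $j\ge0$,
$$\frac{\tilde K_\nu(j)-K_\nu(j)}{\Delta_\nu}\to m(j),\qquad m(z):=(1-K(z))\Big(\frac\beta b+\tau\psi(z+\gamma)\Big).$$
Binary kernels satisfy $\int\theta^lk=\int(1-\theta)^lk$. In the limit,
$$m(l)=\sum_{j=0}^l(-1)^j\binom ljm(j)\qquad(l\ge0). \tag{13}$$

*Poles of $m$.* By (6), $\psi(z)=\Phi'(z)/\Phi(z)+\psi(z+\gamma)$. By (4), the function $\Phi'/\Phi=-K'/(1-K)-1/(z-1)$ is bounded for large $|z|$ in $\operatorname{Re}z\ge-\frac12$. Iterating finitely often and using (8), we see that $m$ has finitely many poles $\zeta$ in this half-plane and is $O(\log|z|)$ at infinity.

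The poles are simple and satisfy $M(\zeta+\gamma)=0$. So they are not real, and $\operatorname{Re}\zeta<1$ by Lemma 3.3.

*Asymptotics.* We evaluate the sum in (13) by the Nörlund–Rice method [14]. The function
$$R_l(z)=\frac{l!}{(-z)(1-z)\cdots(l-z)}$$
has residue $-(-1)^j\binom lj$ at $z=j$. For fixed $z\notin\{0,1,2,\dots\}$ it equals $\Gamma(-z)l^z(1+O(1/l))$.

Choose $a\in(0,\frac12)$ so that $m$ has no pole on the line $\operatorname{Re}z=-a$. On this line $|R_l|$ decreases to $0$, and $mR_1$ is integrable. The residue theorem, applied to $mR_l$ to the right of the line, shows that the right side of (13) is $\sum_\zeta c_\zeta l^\zeta+o(1)$ for some constants $c_\zeta$. By (4) and (8), the left side is $\beta/b+(\tau/\gamma)\log(l/b)+o(1)$.

*Conclusion.* The function
$$Q(t)=\frac\beta b+\frac\tau\gamma(t-\log b)-\sum_\zeta c_\zeta e^{\zeta t}$$
tends to $0$ along $t=\log l$. Since $\operatorname{Re}\zeta<1$, its oscillation between consecutive such points also tends to $0$. Hence $Q(t)\to0$ as $t\to\infty$.

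Choose $h>0$ with $e^{\zeta h}\ne1$ for all $\zeta$, and apply successively the operators
$$Q\mapsto\frac{Q(\cdot+h)-e^{\zeta h}Q}{1-e^{\zeta h}}.$$
They remove the exponentials. They preserve convergence to zero, constants, and the slope of affine functions. Thus $\tau=0$, and then $\beta=0$, a contradiction. ∎

## 5 Optimal Rates of Recovery

The minimax risk is the infimum, over all estimators based on $X_1,\dots,X_n$, of the largest expected loss over the class. The losses are $|\hat\gamma-\gamma|$, $|\hat b-b|$ and $\|\theta(\hat k-k)\|$. The last one is the $L^2$ error on the probability density $\theta k$.

**Theorem 5.1 (Minimax rates).** *Let $L>\|(s+3)\theta^{s+1}\|_{H^s}$. As $n\to\infty$, the following hold up to constant factors from above and below.*

*(i) Over $\mathcal P$, the minimax risks for $k$, $\gamma$ and $b$ are*
$$(\log n)^{-s},\qquad(\log n)^{-2s-1},\qquad(\log n)^{-2s-1}\log\log n.$$

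*(ii) Over $\mathcal P_{\rm bin}$, they are $(\log n)^{-s}$, $n^{-1/2}$ and $n^{-1/2}$.*

*(iii) In Case I with constant $B$, the minimax risk for $k$ over $\mathcal K_{\rm bin}$ is $(\log n)^{-s}$.*

*In (ii) and (iii), the loss $\|\hat k-k\|$ gives the same rate.*

The lower bounds rest on the following proposition, proved in Appendix A.3.

**Proposition 5.2 (Close profiles).** *Let $L$ be as above and let $J$ be a large power of $2$. There are pairs of models with $\|N_0-N_1\|_1\le Ce^{-cJ}$ of each of the following kinds.*

*(a) Two elements of $\mathcal P_{\rm bin}$ with the same $b,\gamma$ and with $\|\theta(k_0-k_1)\|\ge cJ^{-s}$.*

*(b) Two kernels of $\mathcal K_{\rm bin}$ with the same separation, in Case I with constant $B$.*

*(c) Two elements of $\mathcal P$ with $\gamma_1-\gamma_0\ge cJ^{-2s-1}$ and $b_0-b_1\ge cJ^{-2s-1}\log J$.*

**Proof of Theorem 5.1.** *Upper bounds.* For (iii) use Theorem 4.1. In Case II, choose $\hat p$ in the class so as to minimize $d(N_{\hat p},\mu_n)$ within $1/n$. The choice can be made measurably in a countable set, because the profiles form a separable space for $d$. By (10),
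$$\mathbb E\,d(N_{\hat p},N_p)\le Cn^{-1/2}.$$
In the binary class, Theorem 4.3 now gives the rates for $b$ and $\gamma$.

In both classes, $d(N_{\hat p},N_p)\le n^{-1/4}$ outside an event of probability at most $Cn^{-1/4}$. The losses are bounded, so Theorem 4.2 gives the other rates. For the last assertion, note that $\|f\|\le2\|\theta f\|$ when $f(\theta)=f(1-\theta)$.

*Lower bounds.* We use Le Cam's two-point argument. Suppose that the laws of the sample under two parameters are within $1/2$ in total variation. Integrating the triangle inequality against their minimum shows that every estimator has maximal risk at least a quarter of the distance between the parameters.

In Proposition 5.2, take $J$ of order $\log n$ with $\|N_0-N_1\|_1\le1/n$. This gives all the logarithmic lower bounds.

Finally, $L>2$, so $k=2$ belongs to $\mathcal K_{\rm bin}$. Its profile is proportional to $e^{-bx^\gamma/\gamma}$, by (15) below. In this smooth family, changing $b$ or $\gamma$ by $cn^{-1/2}$ produces a Kullback–Leibler divergence $O(c^2)$ between the laws of the sample. For small $c$, Pinsker's inequality gives the two remaining bounds. ∎

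## 6 Conclusion and Open Questions

The stable size distribution determines the kernel with logarithmic accuracy. By Proposition 5.2(a), knowing the power law in advance does not improve this order. The power law itself is recovered more accurately, and at the parametric rate when division is binary.

Some questions remain. The constant in Theorem 4.3 comes from compactness, and an explicit value would be useful in practice. Theorem 4.1 holds for all measurable $B$ between two positive constants, but we have proved its optimality only for constant $B$; a nonsmooth rate may allow faster recovery. Finally, we have assumed independent observations, whereas the cells of one colony are related.

## A Appendix

### A.1 A Localized Polynomial. Proof of Lemma 2.2

Fix an integer $q>2\sigma+2$. Assume $J\ge q$ and put $\nu=\lfloor J/q\rfloor$. Write $1-\theta=\sin^2\phi$ with $0\le\phi\le\pi/2$, and $v=\nu^2(1-\theta)$. The Jackson kernel
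$$W=\Big(\frac{\sin\nu\phi}{\nu\sin\phi}\Big)^{2q}$$
is a polynomial in $\theta$ of degree $q(\nu-1)$. It satisfies $0\le W\le\min(1,v^{-q})$, and $W\ge(2/\pi)^{2q}$ for $v\le1$.

Let $T=\sum a_i(1-\theta)^i=\sum a_i\nu^{-2i}v^i$ and $\tau=\max_i|a_i|\nu^{-2i}$. The polynomial $P=WT$ has degree at most $J$, and
$$|P|\le C\tau(1+v)^{\sigma-q},\qquad \|P\|\le C\tau/\nu.$$
By equivalence of norms on polynomials of bounded degree,
$$c\tau^2\le\int_0^{\nu^2}PT\,dv=\int_0^{\nu^2}\big[P(T-f)+P\omega+P(f-\omega)\big]dv.$$
The first term contributes at most $C\tau A\nu^{-2\sigma}$. We have $\int_0^V|\omega|\,dv\le\beta V$ for $1\le V\le\nu^2$, so a dyadic decomposition bounds the second by $C\tau\beta$. By Lemma 2.1, the third is at most $\nu^2\|P\|16^J\delta$. Dividing by $\tau$ finishes the proof. ∎

### A.2 A Product Formula. Proof of Lemma 3.3

For $\operatorname{Re}z>1$ we have $|K(z)|\le K(\operatorname{Re}z)<1$ and $|K'(z)|\le C(\operatorname{Re}z)^{-2}$. Hence
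$$M_*(z)=\Big(\frac\gamma b\Big)^{z/\gamma}\,\Gamma\Big(\frac{z-1}\gamma\Big)\prod_{j\ge0}\frac{1-K(z+j\gamma)}{1-K(2+j\gamma)} \tag{14}$$
converges locally uniformly and has no zeros. It satisfies (6).

The logarithmic derivative of the product is $-\sum_jK'(z+j\gamma)/(1-K(z+j\gamma))$. For $\operatorname{Re}z\ge1+\gamma_-$ this is $O(1/\operatorname{Re}z)$, because $1-K(1+\gamma_-)\ge c$ by (4). Stirling's formula then gives (8) for $M_*'/M_*$.

We identify $M$ by the Bohr–Mollerup argument. On $(1,\infty)$ the function $\log(M/M_*)$ is $\gamma$-periodic. Call $h$ its derivative. For $z_1<z_2$, the convexity of $\log M$ and (8) for $M_*$ give
$$h(z_2)-h(z_1)=h(z_2+j\gamma)-h(z_1+j\gamma)\ge-o(1)\qquad(j\to\infty).$$
Thus $h$ is nondecreasing, periodic and of mean zero. So $h=0$, and $M$ is a multiple of $M_*$.

Continuity in $p$ follows from dominated convergence in (14), the recurrence (6), and $M(0)=1$. ∎

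### A.3 Matching Moments. Proof of Proposition 5.2

We use perturbations with many vanishing moments, a standard device in lower bounds for mixtures. Fix $(b_0,\gamma_0)$ in the interior of the parameter rectangle and an integer $r\ge0$. Let $N_0$ be the probability density proportional to $x^r\exp(-b_0x^{\gamma_0}/\gamma_0)$. For $0\le\eta\le1$ put
$$\rho^{(\eta)}=\theta^r(1-\theta^{\gamma_0})^\eta,\qquad b^{(\eta)}=\frac{b_0(b_0/\gamma_0)^\eta}{\Gamma(1+\eta)}.$$
Write $(\rho\star f)(x)=\int_x^\infty\rho(x/\xi)f(\xi)\,d\xi/\xi$ and take $\xi^{\gamma_0}-x^{\gamma_0}$ as the new variable. This gives the exact identity
$$N_0=b^{(\eta)}\,\rho^{(\eta)}\star\big(x^{\gamma_0(1+\eta)}N_0\big). \tag{15}$$
For $\eta=0$, it says that $N_0$ is the profile of $(b_0,\gamma_0,k_0)$, where $k_0=(r+2)\theta^r$.

Choose $\delta\in(0,\frac18)$ such that $\operatorname{Re}\theta^{-\gamma_0}\ge\frac12$ on the two complex discs $|\theta-\theta_*|\le2\delta$, with $\theta_*\in\{\frac12,1\}$.

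**Lemma A.1.** *Let $p\in\mathcal P$ satisfy*
$$N_0-\rho\star(bx^\gamma N_0)=D\star(x^\gamma N_0).$$
*Suppose that $D$ is supported within $\delta$ of one of the points $\theta_*$, that $\|D\|_1\le C$, and that $\int\theta^jD=0$ for $2\le j<J$. Then $\|N_0-N_p\|_1\le Ce^{-cJ}$.*

**Proof.** The function $\theta\mapsto\theta^{-3}(x/\theta)^\gamma N_0(x/\theta)$ is holomorphic on the disc, where it is bounded by $Ce^{-cx^{\gamma_0}}$. The same holds after applying $x\partial_x$. Its Taylor polynomial of degree $J-3$ at $\theta_*$ is orthogonal to $\theta^2D$. Cauchy's estimate for the remainder and (5) give
$$|\mathcal L_pN_0|\le C2^{-J}e^{-cx^{\gamma_0}}.$$

Let $h=N_0-aN_p$, with $a$ chosen so that $\int x^{1+\gamma}h=0$. By (7), $0<a\le C$. Lemma 3.1 and (5) give $\int x^{1+\gamma}|h|\le C2^{-J}$. Since $\int x^{-1/2}|h|\le C$, Hölder's inequality yields $\|h\|_1\le Ce^{-cJ}$. Finally $|1-a|=|\int h|\le\|h\|_1$, so $\|N_0-N_p\|_1\le2\|h\|_1$. ∎

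*Proof of (a).* Take $r=0$, so that $k_0=2$. For an even, nonzero $\varphi\in C_c^\infty(-\frac12,\frac12)$, let
$$\varphi_J(\theta)=A_J\sum_{j=0}^J(-1)^j\binom Jj\,\varphi\Big(\frac J\delta\Big(\theta-\frac12\Big)-j+\frac J2\Big).$$
This function is symmetric about $\frac12$ and supported within $\delta$ of that point. Being a $J$-th difference, it is orthogonal to polynomials of degree less than $J$. The summands have disjoint supports, so $\|\varphi_J\|_{H^s}\le CJ^s\|\varphi_J\|$.

Choose $A_J$ so that $\|\varphi_J\|=c_1J^{-s}$, with $c_1$ small. Then $k_1=2+\varphi_J\in\mathcal K_{\rm bin}$. Lemma A.1 applies to $(b_0,\gamma_0,k_1)$ with
$$D=-b_0\theta^{-2}\int_0^\theta t\varphi_J(t)\,dt,$$
whose required moments vanish after an integration by parts.

*Proof of (b).* For constant $B$, the variable $y=2Bx$ turns (2) into $\mathcal A_{k/2}U=0$. For $k_0=2$ the solution is $U_0=ye^{-y}$. Take $k_1$ as in (a). The Taylor argument of Lemma A.1 gives
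$$|\mathcal A_{k_1/2}U_0|=\tfrac12|\varphi_J\star U_0|\le C2^{-J}e^{-cy}.$$
Lemma 3.1, with $\bar\kappa=\frac12$, concludes.

*Proof of (c).* Take $r=s+1$, $\eta=c_1J^{-2s-1}$ with $c_1$ small, and $\gamma_1=\gamma_0(1+\eta)$. Identity (15) has the desired exponent, but $\rho^{(\eta)}$ is singular at $\theta=1$. We smooth it without changing its first $J$ moments.

*Approximation.* On $[1-\delta,1]$ use the variable $t=(\theta-1+\delta)/\delta\in[0,1]$. Let $\chi$ be smooth, equal to $0$ for $t\le\frac13$ and to $1$ for $t\ge\frac23$. Put $f=t^{-r}\chi\cdot(\rho^{(\eta)}-\theta^r)$. Then
$$\|f\|\le C\eta,\qquad |f'|\le\frac{C\eta}{1-t},\qquad |f''|\le\frac{C\eta}{(1-t)^2}.$$
For $m\ge2$ let $f_m(t)=f((1-m^{-2})t)$. We have
$$|f-f_m|\le C\eta\log\Big(1+\frac{m^{-2}}{1-t}\Big),\qquad \big|(t(1-t)f_m')'\big|\le\frac{C\eta}{\max(1-t,m^{-2})}.$$
The $L^2$ norms of these two functions are at most $C\eta/m$ and $C\eta m$. The Legendre polynomials are eigenfunctions of $P\mapsto(t(1-t)P')'$, with eigenvalues $-j(j+1)$. Therefore $\|f-\Pi_mf_m\|\le C\eta/m$.

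Let $Q_m$ be the orthogonal projection of $f$, in $L^2(t^rdt)$, onto polynomials of degree at most $m$. Put $S_m=t^rQ_m$. Then $\|t^rf-S_m\|\le C\eta/m$. Apply (3) to $S_2$ and to the differences $S_{2m}-S_m$, and sum over $m=2,4,\dots,J/2$. This gives
$$\|S_J\|_{H^{s+1}}\le C\eta J^{2s+1},\qquad \|S_J'\|_\infty\le C\eta J^2. \tag{16}$$

*The second model.* Extend $S_J$ and $D_0=t^rf-S_J$ by zero to $\theta<1-\delta$. The extension of $S_J$ lies in $H^{s+1}$, because $r=s+1$. By construction, $D_0$ is orthogonal to polynomials of degree at most $J$. Set
$$\varrho=\rho^{(\eta)}-D_0=\theta^r+(1-\chi)(\rho^{(\eta)}-\theta^r)+S_J.$$
The middle term and its derivatives up to order $r$ are $O(\eta)$. So (16) gives $\|\varrho-\theta^r\|_{H^{s+1}}\le Cc_1$. Define
$$\rho_1=\varrho/\varrho(1),\qquad k_1=\theta^{-1}(\theta^2\rho_1)',\qquad b_1=b^{(\eta)}\varrho(1).$$
Then $\int\theta k_1=1$ and $\|k_1-k_0\|_{H^s}\le Cc_1$. For small $c_1$, this gives $\|k_1\|_{H^s}\le L$, and $k_1>0$ on $[1-\delta,1]$. On $(0,1-\delta]$, positivity holds because $\theta^{r+2}(1-\theta^{\gamma_0})^\eta$ has positive derivative for small $\eta$. Thus $k_1\in\mathcal K$.

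*The prefactor.* Average the identity $S_J=\rho^{(\eta)}-\theta^r-D_0$ over $1-J^{-2}\le t\le1$. By (16), the left side averages to $S_J(1)+O(\eta)$. The average of $|D_0|$ is at most $CJ\|D_0\|\le C\eta$. The average of $\rho^{(\eta)}-\theta^r$ is $-2\eta\log J+O(\eta)$. Since $\varrho(1)=1+S_J(1)$ and $b^{(\eta)}=b_0+O(\eta)$, we obtain
$$b_1=b_0-2b_0\eta\log J+O(\eta).$$

Hence $(b_1,\gamma_1,k_1)\in\mathcal P$ for large $J$, with the announced separations. By (15), Lemma A.1 applies with $D=b^{(\eta)}D_0$. ∎

## References

[1] B. Perthame, J. P. Zubelli. On the inverse problem for a size-structured population model. *Inverse Problems* 23 (2007).

[2] M. Doumic, M. Hoffmann, P. Reynaud-Bouret, V. Rivoirard. Nonparametric estimation of the division rate of a size-structured population. *SIAM J. Numer. Anal.* 50 (2012).

[3] T. Bourgeron, M. Doumic, M. Escobedo. Estimating the division rate of the growth-fragmentation equation with a self-similar kernel. *Inverse Problems* 30 (2014).

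[4] M. Doumic, M. Hoffmann. Individual and population approaches for calibrating division rates in population dynamics: application to the bacterial cell cycle. arXiv:2108.13155.

[5] M. Escobedo, S. Mischler, M. Rodriguez Ricard. On self-similarity and stationary problem for fragmentation and coagulation models. *Ann. Inst. H. Poincaré C* 22 (2005).

[6] M. Doumic, P. Gabriel. Eigenelements of a general aggregation-fragmentation model. *Math. Models Methods Appl. Sci.* 20 (2010).

[7] M. Doumic, M. Escobedo, M. Tournus. Estimating the division rate and kernel in the fragmentation equation. *Ann. Inst. H. Poincaré C* 35 (2018). arXiv:1804.08945.

[8] V. H. Hoang, T. M. Pham Ngoc, V. Rivoirard, V. C. Tran. Nonparametric estimation of the fragmentation kernel based on a PDE stationary distribution approximation. *Scand. J. Stat.* 49 (2022). arXiv:1710.09172.

[9] D. Belomestny, V. Panov. Statistical inference for generalized Ornstein–Uhlenbeck processes. *Electron. J. Stat.* 9 (2015).

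[10] C. Canuto, A. Quarteroni. Approximation results for orthogonal polynomials in Sobolev spaces. *Math. Comp.* 38 (1982).

[11] G. Talenti. Recovering a function from a finite number of moments. *Inverse Problems* 3 (1987).

[12] B. Perthame, L. Ryzhik. Exponential decay for the fragmentation or cell-division equation. *J. Differential Equations* 210 (2005).

[13] P. Patie, M. Savov. Bernstein-gamma functions and exponential functionals of Lévy processes. *Electron. J. Probab.* 23 (2018).

[14] P. Flajolet, R. Sedgewick. Mellin transforms and asymptotics: finite differences and Rice's integrals. *Theoret. Comput. Sci.* 144 (1995).
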